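\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rrule}{Reduction Rule}

\newcommand{\Sol}{\mathsf{Sol}}
\newcommand{\code}{\mathsf{code}}
\newcommand{\kept}{\mathsf{kept}}
\newcommand{\on}{\mathsf{on}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\EFVS}{\textsc{Enum Feedback Vertex Set}}
\newcommand{\problenum}[3]{\begin{flushleft}\fbox{\begin{minipage}{0.97\linewidth}
\textsc{#1}\\ \textbf{Instance:} #2\\ \textbf{Enumerate:} #3\end{minipage}}\end{flushleft}}
\newenvironment{sproof}[1]{\begin{proof}[Proof of safeness and lifting algorithm of Rule~\ref{#1}]}{\end{proof}}
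\newenvironment{cproof}{\begin{proof}[Proof of the claim]}{\end{proof}}

\title{Enumeration kernels for Feedback Vertex Set:\\
quadratic size and subquadratically many vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A polynomial-delay enumeration kernel shrinks an instance so that each solution of the small instance can be expanded, with polynomial delay, into its own non-empty share of the original solutions.
Bougeret, Gomes, dos Santos, and Sau gave such a kernel with $\Oh(k^3)$ vertices for \EFVS, the problem of listing all feedback vertex sets of size at most $k$, and asked for a quadratic one.
Our first result is a kernel with $\Oh(k^2)$ vertices and edges.
The exponent of its size is optimal unless $\mathsf{coNP}\subseteq\mathsf{NP/poly}$.
Our second result is a deterministic kernel with only $k^{5/3}(\log k)^{\Oh(1)}$ vertices, at the price of more edges and a larger parameter.
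To our knowledge, no kernel with $o(k^2)$ vertices was known even for the decision version of \textsc{Feedback Vertex Set}.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An enumeration problem asks for all the solutions of an instance.
Since there may be exponentially many, the efficiency of an algorithm is usually measured by its \emph{delay}, the longest time it spends without producing an output.
If finding one solution is already $\mathsf{NP}$-hard, polynomial delay is not to be expected.
One may still hope to confine the hard part of the work to an instance whose size depends only on a parameter.
For decision problems, this is the purpose of \emph{kernelization}.

\textsc{Feedback Vertex Set}, parameterized by the solution size $k$, has long been a test case for kernelization techniques.
The first polynomial kernel, due to Burrage et al.~\cite{burrage}, was improved to a cubic one by Bodlaender and van Dijk~\cite{bodlaender} and to a quadratic one by Thomass\'e~\cite{thomasse}.
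The best bound we are aware of is Iwata's~\cite{iwata}, with $2k^2+k$ vertices and $4k^2$ edges.
Dell and van Melkebeek~\cite{dell} proved that kernels of total size $\Oh(k^{2-\varepsilon})$ do not exist unless $\mathsf{coNP}\subseteq\mathsf{NP/poly}$, but their theorem leaves room for dense kernels with fewer vertices.
For $d$-\textsc{Hitting Set}, Sheng and Xiao~\cite{shengxiao} recently exploited the analogous gap.
They re-encode the instance as a formula with few variables and obtain kernels with $\Oh(k\log^3k)$ elements (randomized) and $\Oh(k^{7/4}\log^{3/2}k)$ elements (deterministic), with a larger parameter.
Encodings of \textsc{Feedback Vertex Set} by formulas also appear in the conditional subexponential algorithms of Kundu et al.~\cite{kundu}, where the reduction need not run in polynomial time.

Kernels for enumeration were considered by Creignou et al.~\cite{creignou}, and the model we use, that of \emph{polynomial-delay enumeration (PDE) kernels}, is due to Golovach et al.~\cite{golovach}.
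Besides the compression algorithm, a PDE kernel has a \emph{lifting algorithm}.
It turns each solution of the compressed instance into a non-empty set of solutions of the input, and these sets must partition the solution set.
Bougeret, Gomes, dos Santos, and Sau~\cite{bgss} obtained PDE kernels with $2k$ vertices for \textsc{Enum Vertex Cover} and with $\Oh(k^3)$ vertices for the following problem.

\problenum{Enum Feedback Vertex Set}{A multigraph $G$ and an integer $k\ge 0$.}{All sets $S\subseteq V(G)$ such that $|S|\le k$ and $G-S$ is a forest.}

They left the existence of a quadratic kernel open and identified the obstacle.
Thomass\'e's main rule, based on expansions, inserts double edges that destroy solutions, possibly exponentially many, and it was not known how to recover them.

\paragraph{Our contributions.}
We first answer their question.

\begin{theorem}\label{thm:quadratic}
\EFVS{} admits a PDE kernel with $\Oh(k^2)$ vertices and edges.
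The parameter does not increase, and the lifting algorithm uses polynomial space.
\end{theorem}

The compression algorithm of a PDE kernel is a decision kernel, so by~\cite{dell} the exponent of the size is optimal unless $\mathsf{coNP}\subseteq\mathsf{NP/poly}$.
We keep Thomass\'e's rule, but apply it to a $3$-expansion with many spare components.
Each destroyed solution can then be exchanged for a surviving one that leaves part of the budget unused.
We spend this slack on extra vertices whose only role is to record which class of destroyed solutions we came from.
The lifting algorithm reads this record and lists the class with polynomial delay.

We then show that the number of vertices can be reduced further.

\begin{theorem}\label{thm:subquadratic}
\EFVS{} admits a PDE kernel with $k^{5/3}(\log k)^{\Oh(1)}$ vertices.
The output is a simple graph with $\Oh(k^{7/3})$ edges, and the new parameter is at most its number of vertices.
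In particular, \textsc{Feedback Vertex Set} has a deterministic kernel with $k^{5/3}(\log k)^{\Oh(1)}$ vertices.
\end{theorem}

The plan of encoding a known kernel with few Boolean variables and translating back is that of Sheng and Xiao~\cite{shengxiao}.
Our setting adds three difficulties: cycles have unbounded length, the only clauses that we know how to express without new vertices have two literals, and each solution needs exactly one encoding.
We cut the graph into small parts and show that each solution interacts non-trivially with few of them.
A circuit loads these parts into registers and reproduces them with a network of switches, while all other parts are present in contracted form.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and recalls the kernelization model.
Theorem~\ref{thm:quadratic} is proved in Section~\ref{sec:quadratic} and Theorem~\ref{thm:subquadratic} in Section~\ref{sec:subquadratic}.
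Section~\ref{sec:final} discusses what remains open.

\section{Preliminaries}
\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$.
Graphs may have loops and parallel edges unless they are called simple.
A loop and a pair of parallel edges both count as cycles, degrees count edge ends, and contractions keep any loops and parallel edges they create.
The \emph{cycle rank} $\mu(G)$ is $|E(G)|-|V(G)|$ plus the number of components, so it is zero exactly for forests.
It is unchanged by contracting a non-loop edge or deleting a bridge, and it drops by one when an edge on a cycle is deleted.
We denote by $\Sol(G,k)$ the family of feedback vertex sets of $G$ of size at most $k$.
A feedback vertex set of at most twice the minimum size can be computed in polynomial time~\cite{bafna}.
An algorithm has \emph{polynomial delay} if the time before its first output, between consecutive outputs, and after its last output is polynomial in the size of its input.

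\begin{definition}[Golovach et al.~\cite{golovach}]
A \emph{PDE kernel} for \EFVS{} consists of two algorithms.
\begin{itemize}
\item The \emph{compression algorithm} maps $(G,k)$, in time polynomial in $|G|+k$, to an instance $(G',k')$ whose size and parameter are bounded by a computable function of $k$, and which has a solution if and only if $(G,k)$ does.
\item The \emph{lifting algorithm} receives both instances and some $S'\in\Sol(G',k')$, and lists a non-empty subset of $\Sol(G,k)$ with polynomial delay.
As $S'$ varies, these subsets partition $\Sol(G,k)$.
\end{itemize}
\end{definition}

A lifted solution need not contain $S'$, and we will use this freedom.
We call a transformation of $(G,k)$ into $(G',k')$ \emph{safe} if there is a surjection $\pi\colon\Sol(G,k)\to\Sol(G',k')$ such that, given $S'$, the fiber $\pi^{-1}(S')$ can be listed with polynomial delay and space.

\begin{lemma}\label{lem:compose}
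A deterministic polynomial-time algorithm that performs a sequence of safe transformations is itself safe.
Hence it is the compression algorithm of a PDE kernel whenever its output is bounded by a computable function of $k$.
\end{lemma}

\begin{proof}
Compose the surjections.
To list a fiber, recompute the sequence of instances and run the listing algorithms in reverse order as nested loops.
No fiber is empty.
So, between two outputs, each of the polynomially many loops is resumed at most once and restarted at most once.
\end{proof}

\section{A kernel of quadratic size}
\label{sec:quadratic}

As in~\cite{thomasse,bgss}, we bound the minimum degree from below and the maximum degree from above.
We always apply the first rule, and the first item of a rule, that is applicable.
Throughout, $X$ is the $2$-approximate feedback vertex set of the current graph.

\begin{rrule}\label{rule:basic}
Perform one of the following operations.
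\begin{enumerate}[i.]
\item If $|X|>2k$, stop and return the no-instance $(K_3,0)$.
\item If a vertex has a loop, delete it and decrease $k$ by one.
\item If an edge has multiplicity at least three, delete one copy.
\item If a vertex $u$ has degree at most one, delete $u$.
\item If a vertex $u$ has degree two, with edges $ua$ and $ub$, delete $u$ and add an edge $ab$ (a loop if $a=b$).
\end{enumerate}
\end{rrule}

\begin{sproof}{rule:basic}
In (i), neither instance has a solution.
In (ii), the vertex belongs to every solution, and removing it is a bijection.
In (iii), the solutions do not change.
In (iv), let $\pi(S)=S\setminus\{u\}$; the fiber of $S'$ consists of $S'$ and, if $|S'|<k$, of $S'\cup\{u\}$.

In (v), the new solutions are exactly the old solutions that avoid $u$, and we let $\pi$ fix them.
Every cycle through $u$ contains $a$, so for $u\in S$ we may set $\pi(S)=(S\setminus\{u\})\cup\{a\}$.
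The fiber of $S'$ is contained in $\{S',\,S'\cup\{u\},\,(S'\setminus\{a\})\cup\{u\}\}$, and we test each candidate.
\end{sproof}

From now on, $G$ is loopless, has minimum degree at least three, and $|X|\le 2k$.
If $G$ is non-empty, then $k\ge1$.
The next lemma is standard (see~\cite{thomasse,bgss}).

\begin{lemma}\label{lem:flower}
Given $v\in V(G)$, one can find in polynomial time either $k+1$ cycles that pairwise meet only in $v$, or a feedback vertex set $H_v$ of $G$ with $v\notin H_v$ and $|H_v|\le 3k$.
\end{lemma}

\begin{proof}
If $v\notin X$, take $H_v=X$.
Otherwise, root the trees of $G-X$.
Each cycle of $G-(X\setminus\{v\})$ consists of two edges at $v$ and a path of $G-X$, possibly with a single vertex.
Among these paths, repeatedly pick one whose top vertex is deepest, record that top vertex, and discard all paths containing it.
Any path that meets the picked one is discarded, so the picked paths are disjoint.
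If $k+1$ paths are picked, we have the cycles.
Otherwise, let $H_v$ consist of $X\setminus\{v\}$ and the recorded vertices.
\end{proof}

\begin{rrule}\label{rule:flower}
If Lemma~\ref{lem:flower} returns $k+1$ cycles for some vertex $v$, delete $v$ and decrease $k$ by one.
\end{rrule}

This rule is safe because $v$ belongs to every solution.
For the main rule we need a variant of the expansion lemma that keeps track of the surplus; compare~\cite{thomasse,implicit}.

\begin{lemma}\label{lem:expansion}
Consider a bipartite graph with sides $A$ and $\mathcal C$, where $|\mathcal C|\ge 3|A|+L$.
In polynomial time one can find $H\subseteq A$ and $\D\subseteq\mathcal C$ such that $N(\D)\subseteq H$, $|\D|\ge 3|H|+L$, and each vertex of $H$ is assigned three neighbors in $\D$, with no member of $\D$ assigned twice.
\end{lemma}

\begin{proof}
Start with $H=A$ and $\D=\mathcal C$.
If there is no such assignment, then Hall's theorem and a matching algorithm give a non-empty $A'\subseteq H$ with fewer than $3|A'|$ neighbors in $\D$.
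Remove $A'$ and these neighbors, and repeat.
Both $N(\D)\subseteq H$ and $|\D|\ge 3|H|+L$ are preserved.
\end{proof}

Suppose that Rules~\ref{rule:basic} and~\ref{rule:flower} do not apply and that $\deg(v)\ge 79k$.
At most $6k$ edges join $v$ to $H_v$.
As $G-H_v$ is a forest, every component of $G-H_v-v$ is a tree that receives at most one edge from $v$.
So the family $\mathcal C$ of those that receive one has at least $73k\ge 3|H_v|+64k$ members.
Apply Lemma~\ref{lem:expansion} to the adjacency between $H_v$ and $\mathcal C$, with $L=64k$.
We obtain $H$ and $\D$, and we let $D$ be the set of vertices of the trees in $\D$.
Note that $N_G(D)\subseteq H\cup\{v\}$.

\begin{rrule}\label{rule:expansion}
With $v$, $H$, and $\D$ as above, delete all edges between $v$ and $D$, and raise the multiplicity of $vh$ to two for every $h\in H$.
\end{rrule}

The solutions destroyed by this rule will be split into classes, each of which is listed by the following lemma.
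Its proof is the usual backtracking with an extension test~\cite{readtarjan}.

\begin{lemma}\label{lem:thin}
Let $J$ be a loopless graph, $b$ an integer, and $U\subseteq V(J)$ a set of vertices each incident with at most two edges that lie on cycles.
The feedback vertex sets $Z\subseteq U$ of $J$ with $|Z|\le b$ can be listed with polynomial delay and space.
\end{lemma}

\begin{proof}
The hypothesis passes to induced subgraphs.
Deleting a vertex of $U$ lowers the cycle rank by one if the vertex lies on a cycle, and by zero otherwise.
Let $I,O\subseteq U$ be disjoint.
We claim that a set $Z$ as in the statement with $I\subseteq Z\subseteq U\setminus O$ exists if and only if
\[
J-(U\setminus O)\text{ is a forest}\qquad\text{and}\qquad |I|+\mu(J-I)\le b .
\]
Both conditions are necessary.
If they hold, start from $J-I$ and delete a vertex of $U\setminus O$ lying on a cycle as long as there is a cycle; this takes $\mu(J-I)$ steps.
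Now decide the vertices of $U$ one by one, and enter a branch only if it passes this test.
\end{proof}

\begin{sproof}{rule:expansion}
Let $G'$ be the new graph.
Call $S\in\Sol(G,k)$ \emph{lost} if $v\notin S$ and $H\not\subseteq S$.
Every solution of $(G',k)$ contains $v$ or all of $H$.
If a set $S$ contains $v$, then $G-S=G'-S$.
If it contains $H$, then these two graphs differ only in edges between $v$ and $D$, which are bridges of $G-H$.
Hence $\Sol(G',k)$ consists exactly of the solutions of $(G,k)$ that are not lost.

For $H_0\subseteq H$, let $K(H_0)$ be obtained from $G[D\cup H_0\cup\{v\}]$ by deleting vertices of $D$ of degree at most one as long as possible.
Let $B(H_0)$ be the set of vertices of $D$ that have degree at least three in $K(H_0)$.
For a lost solution $S$, put
\[
S_0=S\setminus(D\cup H),\qquad H_0=H\setminus S,\qquad Z=S\cap D,\qquad s=k-|S_0|-|H|.
\]
The \emph{signature} of $S$ is the triple $(S_0,H_0,Z\cap B(H_0))$.
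The next claim shows that its last two entries are short compared with the slack $s$.
The bound on $B(H_0)$ is in the spirit of the compact representations of Guo et al.~\cite{guo}.

\begin{claim}\label{clm:short}
We have $1\le|H_0|\le s$ and $|B(H_0)|\le 5s$.
\end{claim}

\begin{cproof}
For each $h\in H_0$, the set $Z$ meets at least two of the three trees assigned to $h$, since two untouched trees would give a cycle through $h$ and $v$.
So $|Z|\ge 2|H_0|$.
On the other hand, $|S|\le k$ means that $|Z|\le s+|H_0|$.
It follows that $1\le|H_0|\le s$ and $|Z|\le 2s$.

Write $K=K(H_0)$, and root the trees of the forest $F=K-(H_0\cup\{v\})$.
For a component $C$ of $F-Z$, let $a_C$ be the number of edges from $C$ to $H_0\cup\{v\}$, and let $z_C$ be the number of vertices of $Z$ whose parent lies in $C$.
At most $a_C+z_C+1$ edges of $K$ leave the tree $C$, and all its vertices have degree at least two in $K$.
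Therefore
\[
|B(H_0)\cap C|\le\sum_{u\in C}(\deg_K(u)-2)\le a_C+z_C-1 .
\]
Clearly $\sum_C z_C\le|Z|$.
The components $C$ and the set $H_0\cup\{v\}$ all lie in the forest $G-S$.
Contracting each $C$ and counting edges gives $\sum_C(a_C-1)\le|H_0|$.
Adding the vertices of $Z$ itself, we get $|B(H_0)|\le 2|Z|+|H_0|\le 5s$.
\end{cproof}

We now write the signature into the slack.
Fix an order of $V(G)$, write $H=\{h_1,\dots,h_{|H|}\}$, and index $64k$ distinct vertices of $D$ by $[k]\times\{0,1\}^6$.
Call a triple $\sigma=(S_0,H_0,Z_0)$ \emph{admissible} if $S_0$ avoids $D\cup H\cup\{v\}$, $H_0\subseteq H$, $Z_0\subseteq B(H_0)$, and the inequalities of Claim~\ref{clm:short} hold for $s=k-|S_0|-|H|$.
In that case $s\le k$ and $|H|\le k$.
Let $I_0=\{i: h_i\in H_0\}$, and let $i_1<\dots<i_s$ be the elements of $I_0$ together with the $s-|I_0|$ smallest elements of $[k]\setminus I_0$.
Pad the characteristic vector of $Z_0$ in $B(H_0)$ with zeros to length $5s$, and cut it into five-bit words $w_1,\dots,w_s$.
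Let $f_j=1$ if $i_j\in I_0$, and $f_j=0$ otherwise.
Define
\[
\code(\sigma)=S_0\cup H\cup\{(i_j,f_jw_j): j\in[s]\}.
\]
This set has exactly $k$ vertices.
From it we can read off $S_0$, then $H_0$, and then, after computing $B(H_0)$, the set $Z_0$.
So $\code$ is injective, and we can decide in polynomial time whether a given set is the code of an admissible triple, and of which one.

If $\sigma$ is the signature of a lost solution $S$, then $\code(\sigma)\in\Sol(G',k)$.
Indeed, $G'-(S_0\cup H)$ is the disjoint union of the trees in $\D$ and a subgraph of $G-S$.
We let $\pi$ send each lost solution to the code of its signature and fix all other solutions.
Then $\pi$ is a surjection onto $\Sol(G',k)$.
The fiber of $S'$ consists of $S'$ and, if $S'=\code(\sigma)$, of the lost solutions with signature $\sigma$.

It remains to list the lost solutions with a given admissible signature $(S_0,H_0,Z_0)$.
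Let $T=S_0\cup(H\setminus H_0)\cup Z_0$.
These solutions are the sets $T\cup Z'$, where $Z'\subseteq D\setminus B(H_0)$ is a feedback vertex set of $G-T$ of size at most $k-|T|$.
All neighbors of $D$ in $G-T$ lie in $H_0\cup\{v\}$.
Hence no cycle of $G-T$ contains a vertex deleted in the construction of $K(H_0)$: the first of its vertices to be deleted would still have had degree at least two.
It follows that each vertex of $D\setminus B(H_0)$ is incident with at most two edges on cycles of $G-T$, and Lemma~\ref{lem:thin} applies.
\end{sproof}

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
Apply Rules~\ref{rule:basic}--\ref{rule:expansion} exhaustively.
Rule~\ref{rule:expansion} deletes at least $3|H|+64k$ edges and adds at most $2|H|$.
Thus every step that does not stop the algorithm decreases $|V(G)|+|E(G)|$, and the total time is polynomial.
No step increases $k$.

If the final graph is non-empty, its degrees lie between $3$ and $\Delta=79k-1$.
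Suppose that it has a solution $S$, and let $f$ be the number of vertices outside $S$.
Summing their degrees gives $3f\le 2f+\Delta k$, so $f\le\Delta k$.
The graph then has at most $79k^2$ vertices and at most $f+\Delta k\le158k^2$ edges.
If either bound fails, we return $(K_3,0)$.
Lemma~\ref{lem:compose} completes the proof.
\end{proof}

\section{A kernel with $k^{5/3}(\log k)^{\Oh(1)}$ vertices}
\label{sec:subquadratic}

In this section, $(G,k)$ is an output of the kernel of Section~\ref{sec:quadratic}, other than $(K_3,0)$ or an empty graph.
So $G$ is loopless, has no isolated vertices, has $\Oh(k^2)$ edges, and comes with a feedback vertex set $X$ of size at most $2k$.
The notation $\tO$ hides factors polynomial in $\log(k+2)$.
All constructions below take polynomial time.

We reduce $(G,k)$ to an auxiliary problem and back, preserving the solutions bijectively.
In our Boolean circuits, gates have at most two arguments, and inputs and constants count as gates.

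\problenum{Enum Forest Circuit}{A Boolean circuit and a loopless multigraph $\Gamma$ whose vertices are its gates.}{All assignments to the inputs for which the true gates induce a forest in $\Gamma$.}

A double edge of $\Gamma$ prevents its two ends from both being true, and we call it a \emph{conflict}.
We can \emph{require} a gate to be true by adding a conflict between its negation and a constant true gate.
Conflicts can be added in any number without creating gates, and by the next lemma only gates cost vertices.

\begin{lemma}\label{lem:back}
An instance of \textsc{Enum Forest Circuit} with $g$ gates can be transformed into an instance $(G^*,k^*)$ of \EFVS{} such that $G^*$ is simple, has at most $32g$ vertices and $\Oh(g+|E(\Gamma)|)$ edges, and $k^*\le|V(G^*)|$.
The solutions of the two instances are in a bijection computable in polynomial time.
\end{lemma}

\begin{proof}
A \emph{state} of an input gate is a truth value, and a state of any other gate is an assignment to its arguments.
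A gate $\gamma$ has $n_\gamma\le4$ states, each of which determines a value for $\gamma$.
Two states of different gates are \emph{incompatible} if one assigns to the gate of the other a value different from the one determined by the other, or if both have value true and their gates are in conflict.

For each state $\sigma$, create two vertices $\sigma^1,\sigma^2$.
Make the $2n_\gamma$ vertices of each gate $\gamma$ a clique.
For every two vertices of this clique that belong to different states, add a \emph{guard} vertex adjacent to just these two.
For incompatible states $\sigma,\tau$, add all four edges $\sigma^i\tau^j$.
For compatible true states $\sigma,\tau$ whose gates are adjacent in $\Gamma$, add the edge $\sigma^1\tau^1$.
Each gate contributes at most $8+24$ vertices.
Set $k^*=\sum_\gamma(2n_\gamma-2)$.

A forest keeps at most two vertices of each clique.
So a solution keeps exactly two, and it keeps all guards.
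Because of the guards, the two vertices kept belong to the same state, and the states chosen in this way are pairwise compatible.
Such choices of states correspond bijectively to the input assignments that violate no conflict.
For such a choice, the remaining graph is the subgraph of $\Gamma$ induced by the true gates, with some pendant trees and tree components added.
\end{proof}

We need three tools for building circuits.
A \emph{word} has $\Oh(\log k)$ bits, and the all-zero word is \emph{blank}.
All lists have length polynomial in $k$.
Batcher's network~\cite{batcher} sorts $P$ words with $\Oh(P\log^2P)$ comparators, and hence with $\tO(P)$ gates.
The first tool is a \emph{join}.
Given two lists of words of total length $P$, a circuit with $\tO(P)$ gates determines, for each entry of the first list, whether it occurs zero times, once, or more often in the second.
It tags the entries with their positions, sorts them together, counts by sweeping forwards and backwards, and sorts by tags to restore the positions.

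The second tool copies a few selected entries of a large fixed table into registers.
It relies on explicit dispersers, of which we need only the following weak form.

\begin{lemma}[Ta-Shma, Umans, and Zuckerman~\cite{tuz}]\label{lem:disperser}
There are a constant $c$ and an algorithm that, given $1\le K\le M$, constructs in time polynomial in $M$ a bipartite graph with left side $[M]$ and right side $R$ with the following properties, where $\lambda=\lceil\log_2 4M\rceil^c$.
Every left vertex has degree at most $\lambda$, we have $|R|\ge K/\lambda$, and every set of $K$ left vertices has at least $|R|/2$ neighbors.
\end{lemma}

Note that necessarily $|R|\le 2K\lambda$.
We use these graphs at all scales, as in the construction of selectors by Indyk~\cite{indyk}.

\begin{lemma}[Loading]\label{lem:load}
Let $a_1,\dots,a_M$ be gates, let $r_1,\dots,r_M$ be fixed $\ell$-bit strings, called \emph{records}, and let $q\ge1$.
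One can add $\tO(M+q\ell)$ gates, including new inputs that form $\tO(q)$ \emph{registers} of $\ell$ bits, and $\tO((M+q)\ell)$ conflicts, so that the following holds for each assignment to the old inputs.
\begin{enumerate}
\item If more than $q$ of the $a_i$ are true, then some new conflict is violated, whatever the registers contain.
\item Otherwise, exactly one assignment to the registers violates no new conflict.
In it, each $r_i$ with $a_i$ true is placed in exactly one register, and all other registers are blank.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $q\le M$.
Using a counter, require that at most $q$ of the $a_i$ are true.
Initially, an index $i$ is \emph{pending} if $a_i$ is true.
We run one phase for each power of two $K\le q$, in decreasing order.
A phase has $2\lambda^2$ rounds and uses the graph of Lemma~\ref{lem:disperser} for $K$.
In a round, each right vertex picks its first pending neighbor, if it has one.
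Each picked index is \emph{served} by the first right vertex that picked it, and stops being pending.

If at least $K$ indices are pending, then a round serves at least $|R|/(2\lambda)\ge K/(2\lambda^2)$ of them.
Hence a phase that starts with fewer than $2K$ pending indices ends with fewer than $K$.
By induction, every initially pending index is served exactly once.

Using prefix disjunctions, $\Oh(M\lambda)$ gates implement one round.
They include, for each edge $i\rho$, a gate $b_{i,\rho}$ that is true when $\rho$ serves $i$ in this round.
In each round, give each $\rho\in R$ a register of new inputs $z_1,\dots,z_\ell$.
Put $b_{i,\rho}$ in conflict with $z_j$ if the $j$-th bit of $r_i$ is $0$, and with $\neg z_j$ if it is $1$.
Also put the gate $\neg\bigvee_i b_{i,\rho}$ in conflict with every $z_j$.
As $\rho$ serves at most one index in the round, these conflicts admit exactly one content for the register, namely the intended one.
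There are $\tO(1)$ rounds in all, each with at most $2q\lambda$ registers, which gives the bounds.
\end{proof}

The third tool lets the circuit identify vertices of $\Gamma$ with each other.

\begin{lemma}[Linking]\label{lem:link}
Let $P$ distinct gates be called \emph{ports}, and suppose that the circuit computes for each port a word, its \emph{label}, which is blank exactly when the port is false.
One can add $\tO(P)$ non-input gates and $\tO(P)$ edges with the following property.
Under every assignment, the new edges between true gates form a forest, and two true ports lie in the same component of this forest if and only if they have the same label.
The only old gates incident with new edges are the ports.
\end{lemma}

\begin{proof}
Sort the labels with Batcher's network.
For each wire segment of the network, create a constant true gate, and join the $i$-th input segment to the $i$-th port.
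To \emph{switch} two segments means to make both adjacent to a new gate.
For a comparator with incoming segments $a,b$ and outgoing segments $a',b'$, switch the pairs $aa'$ and $bb'$ by gates that are true when the comparator does not swap.
Switch $ab'$ and $ba'$ by gates that are true when it does.
The true segment and switch gates now form $P$ disjoint paths, each following one label through the network.
Finally, switch every two consecutive output segments by a gate that is true when their labels are equal and not blank.
This chains the paths with the same non-blank label into one tree.
\end{proof}

We now cut $G$ into small parts.
Let $d=\lceil k^{1/3}\rceil$ and $N=k^{5/3}$, so that both $|E(G)|/d$ and $kd^2$ are $\Oh(N)$.
The \emph{weight} of a vertex set is the sum of its degrees in $G$.
Root the trees of $G-X$ and process their vertices from the leaves up.
For a vertex $u$, let $Q(u)$ be the union of $\{u\}$ and the sets $Q(c)$ over the children $c$ of $u$ not in $Y$.
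Put $u$ in the set $Y$ if $Q(u)$ has weight more than $d$.
The sets $Q(y)$ with $y\in Y$ are disjoint, so $W=X\cup Y$ has size $\Oh(N)$.

The components of $G-W$ are trees of weight at most $d$, which we call \emph{pieces}.
The \emph{parent} of a piece is the parent of its top vertex, if there is one; it belongs to $Y$.
A piece is \emph{inner} if it contains the parent of a vertex of $Y$, and \emph{outer} otherwise.
There are at most $|Y|$ inner pieces.
The only possible edge between an outer piece and $Y$ is the edge to its parent.

We group the pieces into \emph{bundles}.
Each inner piece is a bundle by itself.
For each $y\in Y$, pack the outer pieces with parent $y$ greedily into bundles of weight at most $2d$, all but one of which have weight at least $d$.
Do the same with the outer pieces that have no parent.
Next, call an edge between $X$ and a piece a \emph{link}.
For each $x\in X$, partition the links at $x$ into \emph{fans} of size at most $d$, all but one of size exactly $d$.
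There are $\Oh(N)$ bundles and $\Oh(N)$ fans.

The following notions depend on a set $S\subseteq V(G)$.
\begin{itemize}
\item A link is \emph{live} if its end in $X$ is not in $S$.
\item A piece is \emph{busy} if it is incident with at least two live links.
\item A fan is \emph{marked} if it contains a live link of a busy piece.
\item A bundle is \emph{active} if it contains a vertex of $S$ or a busy piece.
\item A bundle is \emph{on} if it is not active and either it is an inner piece, or its pieces have a parent and this parent is not in $S$.
\end{itemize}

\begin{lemma}\label{lem:few}
If $S\in\Sol(G,k)$, then at most $3k$ bundles are active and at most $3kd$ fans are marked.
\end{lemma}

\begin{proof}
Let $b$ be the number of busy pieces disjoint from $S$.
After contraction, these pieces and $X\setminus S$ span a forest with at most $b+|X|$ vertices and at least $2b$ edges.
So $b\le|X|\le2k$.
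At most $k$ pieces meet $S$.
Thus at most $3k$ pieces are busy or meet $S$, and each is incident with at most $d$ links.
\end{proof}

Let $\Gamma_0$ be obtained from $G$ by identifying each bundle into one vertex and deleting the resulting loops.
For each bundle of outer pieces, keep only one of its edges to the parent.
All other parallel edges are kept.
This graph does not depend on $S$.
Let $E_S$ be the set of edges of $G-S$ that have an end in an active bundle.
Let $G_S$ be the subgraph of $\Gamma_0$ induced by $W\setminus S$ and the bundles that are on, together with the edges of $E_S$ and their ends.

\begin{lemma}\label{lem:equivalent}
For every $S\subseteq V(G)$, the graph $G-S$ is a forest if and only if $G_S$ is.
\end{lemma}

\begin{proof}
No edge joins two bundles, and active bundles appear in both graphs in the same way, up to isolated vertices.
We treat the other bundles, which are disjoint from $S$, by operations that preserve the cycle rank.
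An inner piece is a tree, and we contract it in $G-S$.
A bundle of outer pieces with parent $y\notin S$ forms a tree together with $y$.
We contract this tree in $G-S$, and we contract the edge from the bundle to $y$ in $G_S$.
In any remaining bundle, each piece is outer, is not busy, and has no parent in $G-S$.
At most one edge of $G-S$ leaves such a piece, so it meets no cycle and we delete it.
The two resulting graphs agree up to isolated vertices.
\end{proof}

\begin{lemma}\label{lem:encode}
One can construct an instance of \textsc{Enum Forest Circuit} with $\tO(N)$ gates and $\Oh(k^{7/3})$ edges whose solutions are in bijection with $\Sol(G,k)$.
The set corresponding to an assignment can be read off in polynomial time.
\end{lemma}

\begin{proof}
Name the fans, pieces, and bundles by non-blank words.
Name the $i$-th vertex of $W$ by $(0,i)$, and the $i$-th vertex of a bundle $\beta$ by $(\beta,i)$.
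The inputs of the circuit are a list of $k$ words describing $S$, a bit $m_\varphi$ for each fan $\varphi$, and the registers of two applications of Lemma~\ref{lem:load}.

\smallskip\noindent\emph{Step 1: the set $S$.}
Require the list to consist of strictly increasing non-blank words followed by blanks.
With a join, compute for each $w\in W$ a gate $\kept_w$ that is true when $w$ is not in the list.
These gates determine which links are live, which pieces are busy, and which fans are marked.

\smallskip\noindent\emph{Step 2: the busy pieces.}
For each fan $\varphi$ at $x\in X$, require that $m_\varphi$ implies $\kept_x$, and compute $u_\varphi=\kept_x\wedge\neg m_\varphi$.
For each ordered pair $(e,f)$ of distinct links of the same piece, add a conflict between $u_\varphi$ and $\kept_{x'}$, where $\varphi$ is the fan of $e$ and $x'$ is the end of $f$ in $X$.

The record of a fan lists, for each of its links, the piece and the bundle at the other end, padded with blanks to $\Oh(d)$ words.
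Load the fans with $m_\varphi$ true, using Lemma~\ref{lem:load} with $q=3kd$.
Call a loaded link \emph{repeated} if another loaded link has the same piece; a join detects this.
Require every loaded fan to contain a repeated link.

\begin{claim}\label{clm:marks}
The constraints of Step~2 can be satisfied if and only if at most $3kd$ fans are marked, and then in exactly one way.
In that assignment, the repeated links are exactly the live links of the busy pieces.
\end{claim}

\begin{cproof}
The conflict for $(e,f)$ is violated exactly when $e$ and $f$ are live and the bit of the fan of $e$ is false.
So these conflicts say precisely that $m_\varphi$ is true for every marked fan $\varphi$.
Suppose that all constraints hold.
All loaded links are live, so each repeated link is a live link of a busy piece.
Conversely, all live links of a busy piece are loaded, and are therefore repeated.
The last requirement now says that $m_\varphi$ is true only for marked fans.
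Thus the bits $m_\varphi$ indicate the marked fans, there are at most $3kd$ of these, and the registers are determined by Lemma~\ref{lem:load}.
Conversely, if at most $3kd$ fans are marked, this choice satisfies every constraint of the step.
\end{cproof}

\noindent\emph{Step 3: the active bundles.}
With a join, compute for each bundle whether it occurs in the entry of a repeated link, or as the first coordinate of a word in the list for $S$.
By Claim~\ref{clm:marks}, these are the active bundles.
From these gates and the gates $\kept_y$, compute for each bundle $\beta$ a gate $\on_\beta$ that is true when $\beta$ is on.

The record of a bundle lists its vertices and the edges of $G$ incident with it, in $\Oh(d)$ words.
Load the active bundles, using Lemma~\ref{lem:load} with $q=3k$.
With a join, require each non-blank word in the list for $S$ to name a vertex of $W$ or of a loaded bundle.
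Given the other constraints, this holds exactly when the list describes a subset $S$ of $V(G)$.
With another join, blank out the loaded edges that have an end in $S$.
We obtain $\tO(kd)$ \emph{slots} that contain each edge of $E_S$ once and are otherwise blank.

\smallskip\noindent\emph{Step 4: the graph $G_S$.}
Add the edges of $\Gamma_0$ to $\Gamma$, representing $w\in W$ by $\kept_w$ and each bundle $\beta$ by $\on_\beta$.
For each slot, create two new gates that are true when the slot is not blank, and join them by an edge.
Label them with the two ends of the edge in the slot, or with blanks if there is none.
Label each true gate $\kept_w$ with $w$, and each false one with a blank.
Apply Lemma~\ref{lem:link} with the slot gates and the gates $\kept_w$ as ports.

Suppose that no conflict of Steps~1--3 is violated, and consider the subgraph of $\Gamma$ induced by the true gates.
Contracting the forest given by Lemma~\ref{lem:link} identifies exactly the true ports that have equal labels.
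The result is $G_S$, up to isolated vertices.
By Lemma~\ref{lem:equivalent}, the true gates induce a forest if and only if $G-S$ is a forest.

\smallskip
Every solution of the circuit instance therefore describes a set $S\in\Sol(G,k)$.
Conversely, let $S\in\Sol(G,k)$.
It has exactly one valid list.
By Lemma~\ref{lem:few}, Claim~\ref{clm:marks}, and Lemma~\ref{lem:load}, exactly one choice of the other inputs satisfies the constraints of Steps~1--3.
By Step~4, this assignment is a solution.

Finally, we count.
Step~2 loads $\Oh(kd)$ out of $\Oh(N)$ records of length $\tO(d)$, which takes $\tO(N+kd^2)=\tO(N)$ gates.
The loading in Step~3 is no more expensive.
All joins, and the linking, involve $\tO(N)$ words.
Loading uses $\tO(Nd)=\tO(k^2)$ conflicts, the pairs of links use $\Oh(|E(G)|\,d)=\Oh(k^{7/3})$ conflicts, and there are $\Oh(k^2)$ other edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subquadratic}]
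Apply Theorem~\ref{thm:quadratic}, which does not increase $k$.
If the result is $(K_3,0)$ or its graph is empty, return it.
Otherwise, apply Lemma~\ref{lem:encode} and then Lemma~\ref{lem:back}.
The output has the stated size.
Each of its solutions determines, in polynomial time and bijectively, a solution of the quadratic kernel.
So this last transformation is safe, and Lemma~\ref{lem:compose} gives the PDE kernel.
Its compression algorithm alone is the claimed decision kernel.
\end{proof}

\section{Final remarks}
\label{sec:final}

Theorem~\ref{thm:quadratic} settles the exponent of the size of PDE kernels for \EFVS{} under the usual complexity assumption.
The number of vertices is not settled.
We do not know whether $\tO(k)$ vertices suffice, even for the decision problem, and we have no superlinear lower bound.
The exponent $5/3$ balances the $\Oh(k^2/d)$ bundles and fans against the $\tO(kd^2)$ bits needed to load the marked fans.
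Improving it by this method requires a cheaper way to certify that no busy piece has been overlooked.

The kernel of Theorem~\ref{thm:subquadratic} increases the parameter and has more edges than that of Theorem~\ref{thm:quadratic}.
It would be interesting to obtain $\Oh(k^{2-\varepsilon})$ vertices while avoiding either drawback.
Finally, our lifting algorithm stores information in non-minimal solutions, so it does not apply to the enumeration of minimal feedback vertex sets, which is also raised in~\cite{bgss}.

\end{document}
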